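\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\bar F}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tor}{T^{\mathrm{or}}}
\newcommand{\Tmrca}{T^{\mathrm{mrca}}}
\newcommand{\Nmrca}{N^{\mathrm{mrca}}}
\newcommand{\Nanc}{N^{\mathrm{anc}}}
\newcommand{\cd}{\stackrel{d}{\to}}
\newcommand{\cp}{\stackrel{p}{\to}}

\begin{document}
\title{\bf Universality of the Critical Branching Process Model for Biodiversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous and Popovic modelled the phylogeny of $n$ extant species by a critical
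birth-and-death process with a flat prior on its time of origin, and found the
scaling limit of the lineage tree. We determine when this limit persists for a
general critical branching process, in which the lifetime $\ell$ of a species
and its speciation times have an arbitrary joint law. Assume aperiodicity,
finite offspring variance, and finite mean lifetime and generation time.
Whenever the model is defined, the limit holds if and only if
$t^2\prob(\ell>t)\to0$. The same condition is necessary and sufficient when the
time of origin is prescribed, which decides a prediction of Popovic. The limit
laws for the number of species at the time of the most recent common ancestor,
and for the number of extinct ancestors, also persist. The main tool is a local
limit theorem for the population size that needs no further moments.
\end{abstract}

\section{Introduction}
\subsection{The question}
Aldous and Popovic \cite{AP} proposed a null model for the history of a clade.
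Species die and speciate at equal constant rates, the time of origin has a flat
prior on $(0,\infty)$, and one conditions on exactly $n$ species being alive
today. They showed that the point process coding the lineage tree converges,
after rescaling, to a Cox process. They also found limits for several
statistics of the clade. Their proofs rest on an exact formula of Popovic
\cite{Pop}, which uses the special form of the lifetimes and speciation times.

A null model is more persuasive if its predictions do not depend on such
details. At the end of the introduction of \cite{Pop}, Popovic predicted that
the same asymptotic genealogy should arise for any critical branching process
with finite offspring variance. We examine this for general
(Crump--Mode--Jagers) branching processes \cite{Jag}. The prediction is correct
precisely when lifetimes have tail $o(t^{-2})$.

\subsection{Earlier work}
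\paragraph{Exactly solvable models.}
The formulas of \cite{AP,Pop} have been extended to other birth-and-death rates
\cite{Ger}, and to samples and other priors \cite{ADL}. Lambert \cite{Lam}
showed that divergence times remain independent for arbitrary lifetimes,
provided that daughter species arise singly at a constant rate.

\paragraph{Invariance principles.}
Conditioned on \emph{survival}, the lineage tree of a critical Galton--Watson
process with finite variance converges to a time-changed Yule tree \cite{FSS}.
There are related results for samples \cite{HJR}, for varying environments
\cite{BFS}, and for spatial branching Markov processes \cite{HP}. For
Bellman--Harris processes, Hong, Ji and Vatutin \cite{HJV} condition on the
population lying in an interval. The condition $t^2\prob(\ell>t)\to0$ is
familiar in this literature as the hypothesis for Kolmogorov's estimate of the
survival probability \cite{Gol}. The behavior is known to change for heavier
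tails; see \cite{Sag} and the account of Vatutin's work in \cite{HJV}.

\paragraph{Local limit theorems.}
Conditioning on \emph{exactly} $n$ species requires local estimates. For
Galton--Watson processes these are due to Kesten, Ney and Spitzer \cite{KNS}
and, under finite variance alone, to Nagaev and Vakhtel \cite{NV}. The closest
result to ours with random lifetimes is Topchii's \cite{Top}. As stated in
\cite{HJV}, it concerns Bellman--Harris processes with integer lifetimes,
$\Ex\ell^3<\infty$, and an offspring number $N$ with
$\Ex N^2\log(N+1)<\infty$. We know of no such theorem for general branching
processes. The flat prior adds a second difficulty, since one needs local
estimates that can be integrated over all times of origin.

\subsection{Outline of results}
\begin{itemize}
\item The lineage tree has the limit found in \cite{Pop,AP} if and only if
$t^2\prob(\ell>t)\to0$. This holds with a given origin, and with the flat prior
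whenever the posterior exists (Theorem \ref{thm:main}).
\item Under this condition the population size satisfies a local limit theorem
(Proposition \ref{prop:llt}).
\item The limits in \cite{AP} for the number of species alive at the first
divergence, and for the number of extinct ancestors, are also universal
(Corollaries \ref{cor:mrca}, \ref{cor:anc} and Proposition \ref{prop:origin}).
\item The posterior exists if $\Ex\ell^2<\infty$. For Bellman--Harris processes
we find exactly when it exists (Proposition \ref{prop:exist}).
\end{itemize}
Fourier inversion of derivatives of the generating function is a classical
route to local limit theorems, and the many-to-one formula and the martingale
decomposition in Lemma \ref{lem:gen} are standard. Two observations let us do
without extra moments. The \emph{modulus} of the characteristic function can be
compared with solutions of a real branching equation. And an ancestral line,
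read from the present backwards, is a killed random walk with a simple Lyapunov
function.

\section{Model and notation}\label{sec:model}
The \emph{life} of a species consists of a lifetime $\ell\in(0,\infty)$ and the
ages $0<\tau_1\le\dots\le\tau_N\le\ell$ at which it has children. Different
species have i.i.d.\ lives, and the founder is born at time $0$. A species $v$
born at $b_v$ is alive during $[b_v,b_v+\ell_v)$. Its \emph{clade} consists of
$v$ and its descendants. Let $Z_t$ be the number of species alive at time $t$,
and put
\[
q(t)=\prob(Z_t>0),\quad \Fb(t)=\prob(\ell>t),\quad \eps(t)=t^2\Fb(t),\quad
\mu(\cdot)=\Ex\,\#\{i:\tau_i\in\cdot\}.
\]
We assume throughout:
\begin{itemize}
\item[(H1)] $\Ex N=1$ and $0<\sigma^2:=\mathrm{var}\,N<\infty$, and the means
$m:=\Ex\ell$ and $\beta:=\int x\,\mu(dx)$ are finite.
\item[(H2)] Either $\mu$ is non-arithmetic, or $\ell$ and the $\tau_i$ are
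integers and $\mu$ has span $1$.
\item[(H3)] There is no $d\ge2$ such that $Z_t$ is a.s.\ divisible by $d$ for
all large $t$.
\end{itemize}
Condition (H3) is needed to condition on every large $n$. It holds, for
instance, if the lifetime of a childless species is not a constant. The
\emph{Bellman--Harris} case is that in which $N$ is independent of $\ell$ and
all $\tau_i=\ell$. Set
\[
\kappa=\frac{2\beta}{\sigma^2},\qquad B=\frac{m\sigma^2}{2\beta^2},
\qquad\text{so that}\quad \kappa B=m/\beta .
\]
In the model of \cite{AP}, $m=\beta=\kappa=B=1$.

Let $\T_{t,n}$ be the process up to time $t$ (the \emph{present}), conditioned
on $Z_t=n$. Put $G(n)=\int_0^\infty\prob(Z_t=n)\,dt$. If $0<G(n)<\infty$, let
$\Tor_n$ have density $\prob(Z_t=n)/G(n)$, and let $\T_n$ be distributed as
$\T_{t,n}$ given $\Tor_n=t$. Otherwise $\T_n$ is not defined.

The ancestral lines of the extant species form the \emph{lineage tree}, a
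child's line leaving its parent's line at the child's birth. Order the branches
at each branch point uniformly at random, and number the extant species from
left to right. Let $h_i$ be the time before the present at which the lines of
species $i$ and $i+1$ diverge. The tree is coded by the point process
\[
\Pi_n=\Big\{\Big(\tfrac{i+1/2}{n},\tfrac{Bh_i}{n}\Big):1\le i\le n-1\Big\},
\]
and we use the vague topology on $[0,1]\times(0,\infty]$. Write
$\Tmrca_n=\max_ih_i$, write $\Nmrca_n$ for the number of species alive that
long before the present, and write $\Nanc_n$ for the number of extinct species
with an extant descendant.

The limits are those of \cite{AP}. Let $\pi_{1,t}$ be the Poisson process of
intensity $dl\,s^{-2}ds$ on $[0,1]\times(0,t)$. Let $\Tor$ have density
$t^{-2}e^{-1/t}$, and let $\pi_1$ be distributed as $\pi_{1,t}$ given $\Tor=t$.

\begin{thm}\label{thm:main}
Consider the following statements.
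\begin{itemize}
\item[(a)] $t^2\prob(\ell>t)\to0$ as $t\to\infty$.
\item[(b)] Whenever $Bt_n/n\to t\in(0,\infty)$, the tree $\T_{t_n,n}$ is
defined for large $n$, and in this tree $\Pi_n\cd\pi_{1,t}$.
\item[(c)] In $\T_n$ we have $(B\Tor_n/n,\Pi_n)\cd(\Tor,\pi_1)$.
\end{itemize}
Then (a) and (b) are equivalent. If $\T_n$ is defined for all large $n$, they
are also equivalent to (c).
\end{thm}

The theorem combines Propositions \ref{prop:global}, \ref{prop:origin} and
\ref{prop:nec}. \emph{We assume (a) from Section \ref{sec:barrier} to the end
of Section \ref{sec:origin}.} By Cauchy--Schwarz it gives
\begin{equation}\label{eq:Ntail}
\Ex[N;\ell>x]=o(1/x).
\end{equation}

We write $\lesssim$ for inequality up to a constant factor, and $c,C$ for
positive constants. Functions of time vanish on $(-\infty,0)$, except that the
functions called $A$ equal $1$ there. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\
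with law $\mu$, with partial sums $S_j$ and renewal measure $U$. Then
$\Ex\sum_vf(b_v)=\int f\,dU$ and $\sup_xU([x,x+1])<\infty$. Let $\F_\rho$ be
generated by the lives of the species born by time $\rho$. The \emph{coming
generation} $I_\rho$ is the set of their children born after $\rho$. Given
$\F_\rho$, the clades of the members of $I_\rho$ are independent shifted copies
of the process.

\section{Estimates before conditioning}
\subsection{Comparison with generation sizes}
Let $Y_k$ be the size of generation $k$, and write $Y_x=Y_{\lfloor x\rfloor}$.
This is a critical Galton--Watson process. So $k\prob(Y_k>0)\to2/\sigma^2$, and
given $Y_k>0$ the ratio $Y_k/k$ is asymptotically exponential with mean
$\sigma^2/2$ \cite{KNS}.

Consider a count $X_t=\sum_v\chi_v(t-b_v)$, where $\chi(s)\in[0,1+N]$ is a
function of a life which vanishes for $s<0$ and for large $s$. Suppose that
$M(t)=\Ex X_t$ is bounded and tends to $\gamma>0$. By the key renewal theorem
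this holds for:
\begin{itemize}
\item $Z_t$, with $\gamma=\kappa B$;
\item $|I_t|$, with $\gamma=1$, and the number of members of $I_t$ born by time
$t+1$;
\item the number of species with $t-b_v\in[s_1,s_1+h)$, with $\gamma=h/\beta$;
\item the numbers alive throughout, or at some time in, $[t-h,t]$, for small
$h$, with $|\gamma-\kappa B|\le h/\beta$.
\end{itemize}
In the integer case of (H2) we take $s_1$ an integer and $h=1$. The last item
is then not needed, because $Z$ is constant between integers.

\begin{lem}\label{lem:gen}
$\Ex(X_t-\gamma Y_{t/\beta})^2=o(t)$. Hence $\Ex X_t^2\lesssim1+t$, and for
bounded continuous $f$ with $f(x)=O(x)$ at $0$,
\begin{equation}\label{eq:yaglom}
t\,\Ex f(X_t/t)\to\int_0^\infty f(x)\,\frac{\kappa^2}{\gamma}\,
e^{-\kappa x/\gamma}\,dx .
\end{equation}
\end{lem}
\begin{proof}
The variable $\Delta(s)=\chi(s)+\sum_iM(s-\tau_i)-M(s)$ has mean zero and
vanishes for $s<0$. With $k=\lfloor t/\beta\rfloor$ and $|v|$ the generation of
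$v$, telescoping gives
\begin{equation}\label{eq:orth}
X_t-\gamma Y_k=M(t)-\gamma+\sum_v\big[\Delta_v(t-b_v)
-\gamma(N_v-1)\one_{\{|v|<k\}}\big],
\end{equation}
and the summands are orthogonal. By dominated convergence,
$\Ex(\Delta(s)-\gamma(N-1))^2$ is bounded and tends to $0$ as $s\to\infty$.
Since $S_j/j\to\beta$, the generations $j<k$ contribute $o(t)$ to the variance.
The others contribute $\lesssim\sum_{j\ge k}\prob(S_j\le t)=o(t)$, by the
elementary renewal theorem. Now (\ref{eq:yaglom}) follows for $f$ vanishing
near $0$. The limit measure has first moment $\gamma=\lim\Ex X_t$, so
$\limsup_t\Ex[X_t;X_t\le\delta t]\to0$ as $\delta\to0$. This gives the general
case.
\end{proof}

\subsection{Two barriers}\label{sec:barrier}
For $y$ with values in $[0,1]$ put
$\Phi y(s)=\Ex[1-\prod_i(1-y(s-\tau_i))]$. Then
$(\Phi y-\Phi y')_+\le\mu*(y-y')_+$. A bounded $g\ge0$ with $g\le\mu*g$
vanishes. So a subsolution of $y=\Phi y$ on $[a,\infty)$ which lies below a
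supersolution on $[0,a)$ lies below it everywhere. Part (i) below is the known
estimate mentioned in the introduction; we include a short proof.

\begin{lem}\label{lem:barrier}
(i) $q(t)\sim\kappa/t$.

(ii) For $K\ge1$ there is $\delta_K>0$ such that, for all large $a$, the
function
\[
\psi(s)=\frac{0.95\,\kappa}{s+Ka}\,\one_{\{s\ge a/2\}}
\]
satisfies $\Phi\psi(s)\ge\psi(s)+\delta_Ks^{-2}$ for $s\ge a$. In particular,
if $y\ge\Phi y$ and $y\ge\kappa/(Ka)$ on $[a/2,a)$, then $y\ge\psi$, and so
$y(s)\ge0.9\kappa/s$ for $s\ge18Ka$.
\end{lem}
\begin{proof}
(i) The lower bound follows from (\ref{eq:yaglom}). The function $q$ decreases
to $0$ and is a fixed point of
$\Psi y(t)=\Ex[1-\one_{\{\ell\le t\}}\prod_i(1-y(t-\tau_i))]$, to which the same
comparison applies. Take $c>\kappa$, and $\delta>0$ with
$\beta/(1-\delta)<c\sigma^2/2$. Let $y(t)=c/(t-t_0)$ for $t\ge t_0+c$, and
$y=1$ on $[0,t_0+c)$. If $x=t-t_0$ exceeds some $x_0$ not depending on $t_0$,
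\begin{align*}
\Psi y(t)&\le\Fb(\delta x)+\Ex\big[1-(1-\tfrac cx)^N\big]
+\Ex\sum_i\Big(\frac c{x-\tau_i}-\frac cx\Big)\one_{\{\ell\le\delta x\}}\\
&\le\frac cx+\frac c{x^2}\Big(\frac\beta{1-\delta}-\frac{c\sigma^2}2+o(1)\Big)
\le y(t).
\end{align*}
Choose $t_0$ with $q(t_0)\le c/x_0$. Then $q\le y$ on $[0,t_0+x_0]$, hence
everywhere.

(ii) Put $x=s+Ka\le(K+1)s$ and $\kappa'=0.95\kappa$. Keep only the children
with $\tau_i\le s/2$. For them $p_i=\kappa'/(x-\tau_i)$ lies between
$\kappa'/x+\kappa'\tau_i/x^2$ and $2\kappa'/x$. Use
$1-\prod(1-p_i)\ge\sum p_i-\sum_{i<j}p_ip_j$, the estimate
$\mu((s/2,\infty))=o(1/s)$, and dominated convergence. This gives
\[
\Phi\psi(s)-\psi(s)\ge\kappa'x^{-2}\big(\beta-\kappa'\sigma^2/2-o(1)\big)
=\kappa'x^{-2}(0.05\beta-o(1)).\qedhere
\]
\end{proof}

\subsection{An ancestral line as a killed walk}
Given $A$ with values in $[0,1]$, define
\[
Lg(s)=\Ex\sum_ig(s-\tau_i)\prod_{j\ne i}A(s-\tau_j),\qquad
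L^*V(x)=\Ex\sum_iV(x+\tau_i)\prod_{j\ne i}A(x+\tau_i-\tau_j).
\]
These are adjoint for Lebesgue measure on $[0,\infty)$. The operator $L$
follows one line of descent for a generation and gives weight $A$ to each side
branch. If $g\ge0$ is locally bounded and $g\le f+Lg$, then
$g\le\sum_{j\ge0}L^jf$. Put
\[
\bar f(k)=\sup_{[k,k+1)}f,\qquad \|f\|=\sum_{k\ge0}(k+a)\bar f(k),\qquad
\omega(T)=\Ex\big[\xi\min(1,\xi/T)^{1/2}\big].
\]
Note that $\omega(T)\to0$ as $T\to\infty$.

\begin{lem}\label{lem:walk}
There is a constant $a_1$ with the following property. Suppose $a\ge a_1$ and
$1-A(s)\ge0.9\kappa/s$ for $s\ge a$. Let $f\ge0$ and $g=\sum_{j\ge0}L^jf$.

(i) There is a nonincreasing $g^*\ge g$ on $[0,\infty)$ with
$g^*(0)\lesssim\sum_k\bar f(k)$ and $\int_0^\infty g^*\lesssim\|f\|$. If $f$
vanishes on $[R,\infty)$, then
\[
\int_T^\infty g^*\lesssim\|f\|\,\big[((R+a)/T)^{1/2}+\omega(T)\big].
\]

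(ii) $\sum_j(L^*)^j1(x)\lesssim x+a$, and hence
$\int g\lesssim\int(x+a)f(x)\,dx$. For fixed $K$ and large $a$, this remains
true if a factor $2$ is inserted in the definition of $L$ on the event
$\{\ell>s\ge a/K\}$.
\end{lem}
\begin{proof}
Define a pair $(\xi,\theta)$ by
$\Ex h(\xi,\theta)=\Ex\sum_ih\big(\tau_i,(N-1)\one_{\{N\vee\ell\le J\}}\big)$.
Fix $J$ so large that $\Ex\theta\ge0.95\sigma^2$, and take $a_1\ge2J$. Put
\[
w(x,\theta)=\exp\Big(-\frac{0.9\kappa\theta}{x+J+1}\one_{\{x\ge a+J\}}\Big),
\qquad QV(x)=\Ex[w(x,\theta)V(x+\xi)] .
\]
If $s-\tau_i\in[x,x+1)$, then $\prod_{j\ne i}A(s-\tau_j)\le w(x,\theta)$. For
$a_1$ large we also have
\begin{equation}\label{eq:kill}
x\,\Ex[1-w(x,\theta)]\ge1.7\beta\qquad(x\ge a+J).
\end{equation}
Let $V(x)=\max(x,4a-x)$. For $x<a+J$ we have $QV-V\le-\beta+o(1)$ as
$a\to\infty$. For $x\ge a+J$, (\ref{eq:kill}) gives $QV-V\le\beta-1.7\beta$. So
\begin{equation}\label{eq:lyap}
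L^*V\le QV\le V-\beta/2,\qquad\text{whence}\qquad
\sum_jQ^j1(x)\lesssim x+a .
\end{equation}
The same bound follows for $L^*$. The factor $2$ increases $L^*V(x)$ by at most
\[
(x+4a)\,\Ex[N;\ell>x\vee(a/K)]+\Ex\Big[\sum_i\tau_i;\ \ell>a/K\Big],
\]
which by (\ref{eq:Ntail}) tends to $0$ uniformly in $x$. This proves (ii).

For (i), let $x_j=k+S_j$ and $W_j=\prod_{l\le j}w(x_{l-1},\theta_l)$. Write
$L^jf(t)$ as an expectation over $j$ i.i.d.\ steps, and reverse their order.
This gives
\[
g(t)\le\sum_k\bar f(k)\sum_j\Ex[W_j;\,t-1<x_j\le t]
\le U([0,1])\sum_k\bar f(k)\,p_k(t)=:g^*(t),
\]
where $p_k(t)=\Ex W_{j(t)}$ and $j(t)=\min\{j:x_j>t-1\}$. Each $p_k$ is
nonincreasing and at most $1$. By (\ref{eq:lyap}),
$\int p_k\le k+1+\beta\sum_j\Ex W_j\lesssim k+a$.

For the last assertion we may assume $k+a\le T/10$. Then
\[
\int_T^\infty p_k\le\beta\sum_j\Ex[W_j;x_j\ge T/3]
+\Ex[\xi;\xi\ge T/3]\sum_j\Ex W_j,
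\]
and the second term is $\lesssim(k+a)\omega(T)$. Let
$V_T(x)=x\min(1,x/T)^{1/2}$. The increment $V_T(x+\xi)-V_T(x)$ is at most
$1.51\,\xi V_T(x)/x$ if $\xi\le x/100$, and is $\lesssim V_T(\xi)$ otherwise.
With (\ref{eq:kill}) this gives, for all $x\ge0$,
\[
QV_T(x)-V_T(x)\le-c\,\one_{\{x\ge T/3\}}+C\big[(a/T)^{1/2}+\omega(T)\big].
\]
Summing along the walk bounds the first term by a constant times
$V_T(k)+(k+a)[(a/T)^{1/2}+\omega(T)]$, as required.
\end{proof}

\section{The local limit theorem}\label{sec:llt}
For $n\ge1$ and $|u|\le\pi$ put
\[
z=e^{iu-1/n},\qquad \alpha=\frac1{|u|+1/n},\qquad
A(s)=|\Ex z^{Z_s}|,\qquad y=1-A .
\]
Conditioning on the founder's life gives $A(s)\le\Ex\prod_iA(s-\tau_i)$, that
is, $y\ge\Phi y$. So the real barrier $\psi$ controls a complex transform.

\begin{lem}\label{lem:damp}
There are constants $c,r_0$ and $K\ge1$, not depending on $n$ or $u$, such that
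\[
y(s)\ge\frac c{s+n}\ \ (s\ge0),\qquad
y(s)\ge\frac{cs}{(s+\alpha)^2}\ \ (s\ge r_0),\qquad
y(s)\ge\frac{0.9\kappa}s\ \ (s\ge K\alpha).
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:gen}, for $s\ge r_0$ we have
$\prob(s/2\le Z_s\le s)\ge c/s$ and $\prob(Z_s=0)\ge1/2$. The first bound
follows from $y(s)\ge\Ex[1-e^{-Z_s/n}]$, using $q(s)\ge q(r_0)>0$ for $s<r_0$.

Let $Z'$ be an independent copy of $Z$. For $r_0\le s\le\alpha$,
\[
2y(s)\ge\Ex\big[1-\mathrm{Re}\,z^{Z_s}\bar z^{Z_s'}\big]
\ge\tfrac12\Ex\big[1-e^{-Z_s/n}\cos uZ_s\big]\ge cs^{-1}(s/\alpha)^2 .
\]
If $\alpha$ exceeds a constant $\alpha_0$, Lemma \ref{lem:barrier}(ii) with
$a=\alpha$ now gives the other two bounds.

If $\alpha\le\alpha_0$, then $z$ lies in a compact subset of the closed unit
disc that avoids $1$. For each point $z$ of this set, (H3) provides $s_1$ with
$\prob(Z_{s_1}=0)>0$ and $\prob(z^{Z_{s_1}}\ne1)>0$, so that $A(s_1)<1$. As $Z$
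is right continuous with bounded mean, $A\le1-c$ on some $[s_1,s_1+h)$,
uniformly in a neighborhood of $z$. By (\ref{eq:yaglom}), for large $s$ there
is probability at least $c/s$ that some $v$ has $s-b_v\in[s_1,s_1+h)$. Take the
first such $v$ in breadth-first order, and condition on everything outside its
clade. This shows $y(s)\ge c/s$ for large $s$, uniformly by compactness.
Enlarge $r_0$, and apply Lemma \ref{lem:barrier}(ii) with a fixed $a$.
\end{proof}

Fix an age limit $R=O(n)$, and let $X_t$ now be the number of species alive at
time $t$ with age less than $R$. Put
\[
D(t)=|\Ex X_tz^{Z_t}|,\qquad H(t)=|\Ex X_t(X_t-1)z^{Z_t}| .
\]

\begin{lem}\label{lem:H}
$H$ is bounded by a nonincreasing function whose integral over $[0,\infty)$ is
$\lesssim\alpha^2+o(n)$, uniformly in $u$.
\end{lem}
\begin{proof}
Let $\Lambda=1+\int_0^{R+1}s\Fb(s)\,ds\lesssim\log(n+1)$. We use Lemma
\ref{lem:walk} with $a=K\alpha+a_1+\Lambda\lesssim n$. We have $D\le f_0+LD$,
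where $f_0=\Fb\one_{[0,R)}$ and $\|f_0\|\lesssim a$. So $D\le D^*$, where $D^*$
is nonincreasing, $D^*\lesssim1$ and $\int D^*\lesssim a$. Consequently
\begin{equation}\label{eq:D}
D^*(s)\lesssim\frac a{s+a},\qquad\sum_{k\ge0}D^*(k)\lesssim a,\qquad
\sum_{p\ge0}D^*(pa)\lesssim1 .
\end{equation}
Write $D_i=D^*(s-\tau_i)$ and $A_i=A(s-\tau_i)$. Then $H\le f+LH$, where
\[
f(s)=\Ex\sum_iD_i\big[2\cdot\one_{\{s<\ell\wedge R\}}+\Gamma_i(s)\big],\qquad
\Gamma_i(s)=\sum_{j\ne i}D_j\prod_{l\ne i,j}A_l .
\]
It suffices to prove
\begin{equation}\label{eq:f}
\|f\|\lesssim a^2+\Ex\Big[(N\wedge n)\sum_i\tau_i\Big],
\end{equation}
since the expectation is $o(n)$ by dominated convergence, and
$\Lambda^2=o(n)$.

By (\ref{eq:D}), $(s+a)D_i\lesssim a+\tau_iD_i$. The term $a$ contributes to
$\|f\|$ at most a constant times
$a\,\Ex[N(1+\ell\wedge R)]+a^2\sigma^2\lesssim a\Lambda^{1/2}+a^2$. The term
$\tau_iD_i$ multiplied by the indicator contributes $\lesssim a\beta$. There
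remains $\tau_iD_i\Gamma_i(s)$. Divide $[\tau_i,\infty)$ into windows
$\mathcal J=[s_0,s_0+a)$. By the last bound in (\ref{eq:D}), it is enough to
show that for each life, each $i$ and each window,
\begin{equation}\label{eq:window}
\sum_k\ \sup_{s\in\mathcal J\cap[k,k+1)}\Gamma_i(s)\lesssim a^2+N\wedge n .
\end{equation}

A child with $s-\tau_j\ge a$ has $D_j\lesssim a(1-A_j)$. Since
$\sum_j(1-A_j)\prod_{l\ne j}A_l\le1$, such children contribute $\lesssim a$ to
$\Gamma_i(s)$, and $\lesssim a^2$ to (\ref{eq:window}).

The other children born by time $s$ are counted by
$\nu(s)=\#\{j\ne i:s_0-a<\tau_j\le s\}$. Put $\nu=0$ before $s_0$, and
$\tilde\nu=\nu\wedge n$. Lemma \ref{lem:damp} gives
$y(r)\ge c(1/n+a^{-2}r\one_{\{r\ge r_0\}})$ for $0\le r\le2a$. So these
children contribute to $\Gamma_i(s)$ at most a constant times
\[
\nu(s)\exp\Big(-\frac{c\nu(s)}n-\frac c{a^2}\int_{-\infty}^{s-r_0}\nu\Big)
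\lesssim\tilde\nu(s)\exp\Big(-\frac c{a^2}\int_{-\infty}^{s-r_0}\tilde\nu\Big).
\]
For $s\in[k,k+1)$, bound $\tilde\nu(s)$ by $\tilde\nu(k-r_0-1)$ plus the
increment $\tilde\nu(k+1)-\tilde\nu(k-r_0-1)$. The increments sum to at most
$(r_0+3)(N\wedge n)$. As $\tilde\nu$ is nondecreasing, the other terms sum to
at most
$\int\tilde\nu(x)\exp(-ca^{-2}\int_{-\infty}^x\tilde\nu)\,dx\le a^2/c$. This
proves (\ref{eq:window}).
\end{proof}

Integrating the lemma over $u$ gives, for fixed $v\ge1$,
\begin{equation}\label{eq:high}
\int_{v/n\le|u|\le\pi}\Big(tH(t)+\int_0^\infty H(s)\,ds\Big)du
\lesssim\frac nv+o(n),
\end{equation}
uniformly in $t$. We combine this with the inversion formula
\begin{equation}\label{eq:inv}
\Ex[X_t(X_t-1);Z_t=n]=\frac e{2\pi}\int_{-\pi}^\pi e^{-inu}\,
\Ex[X_t(X_t-1)z^{Z_t}]\,du .
\end{equation}

\begin{prop}\label{prop:llt}
As $t\to\infty$, uniformly for $n/t$ in compact subsets of $(0,\infty)$,
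\[
\prob(Z_t=n)\sim\frac{\kappa}{Bt^2}\,e^{-n/(Bt)} .
\]
\end{prop}
\begin{proof}
Let $n/t\to x\in(0,\infty)$ and take $R=t+1$, so that $X_t=Z_t$. Put
$p(w)=x^2\kappa B^{-1}e^{-xw/B}$. For $u=u'/n$, (\ref{eq:yaglom}) gives
\[
n^{-1}\Ex[Z_t(Z_t-1)z^{Z_t}]\to\int_0^\infty w^2e^{(iu'-1)w}p(w)\,dw .
\]
The convergence is bounded, and the limit is integrable in $u'$. By
(\ref{eq:high}), the range $|u'|\ge v$ contributes $\lesssim1/v+o(1)$ to
(\ref{eq:inv}). Let $n\to\infty$ and then $v\to\infty$. Fourier inversion for
the limit gives $n^2\prob(Z_t=n)\to p(1)$.
\end{proof}

\section{Lineage trees with a given origin}\label{sec:given}
In this section the present is a time $t_n$ with $Bt_n/n\to t\in(0,\infty)$.
\emph{Depth} $s$ means time $t_n-sn/B$. A species is \emph{successful} if its
clade contains an extant species.

\subsection{The global limit point process}
By (a) we can choose $\delta_n\to0$ with $n^2\Fb(\delta_nn)\to0$. The
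probability that some species born by time $t_n$ lives longer than $\delta_nn$
is then $o(1/n)$.

To \emph{cut} at depth $s\in(0,t)$ is to pass to the coming generation $I_\rho$
at the corresponding time $\rho$. Call the cut \emph{regular} if no species
born by time $\rho$ lives longer than $\delta_nn$. In that case the members of
$I_\rho$ are born at depth $s-o(1)$, and their clades contain all the extant
species. By Lemma \ref{lem:barrier}(i) they are independently successful, with
probabilities $(1+o(1))\kappa B/(sn)$. Apply (\ref{eq:yaglom}) to $|I_\rho|$
and divide by $q(t_n)\sim\kappa B/(tn)$. For $k\ge1$ we get the weak
convergence
\begin{multline}\label{eq:cut}
\prob\big(\text{regular},\ \kappa B|I_\rho|/n\in dx,\ k\text{ successful members}
\mid Z_{t_n}>0\big)\\
\to\frac t{(t-s)^2}\,e^{-x/(t-s)}\,e^{-x/s}\frac{(x/s)^k}{k!}\,dx .
\end{multline}
The limit has mass $(s/t)(1-s/t)^{k-1}$.

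\begin{prop}\label{prop:global}
In $\T_{t_n,n}$ we have $\Pi_n\cd\pi_{1,t}$.
\end{prop}
\begin{proof}
Fix a grid $t=s_0>s_1>\dots>s_d>0$. Cut at depth $s_1$, cut the clade of each
successful member at depth $s_2$, and so on. Let $\mathcal G$ be the event that
all these cuts are regular. List the successful members at the last level from
left to right, and let $\mathbf n=(n_1,\dots,n_r)$ be the numbers of extant
species in their clades. For $i<r$, let $c_i$ be the first level at which the
$i$th and $(i+1)$th have different ancestors. Put $\lambda_j=1/s_j-1/s_{j-1}$.

We claim that for fixed $r$ and $\mathbf c$, if
$\mathbf n/n\to\mathbf w\in(0,\infty)^r$, then
\begin{equation}\label{eq:grid}
n^r\,\prob(\mathcal G,\mathbf c,\mathbf n\mid Z_{t_n}>0)\to
\frac1t\,e^{-(w_1+\dots+w_r)/s_d}\prod_{i<r}\lambda_{c_i}.
\end{equation}
For $d=0$ this is Proposition \ref{prop:llt}. For $d\ge1$, condition on the
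history up to the first cut, on the set of its $k$ successful members, and on
their order. Their clades are independent, are conditioned only on success, and
start at depth $s_1-o(1)$. So the induction hypothesis applies to each, and
(\ref{eq:grid}) follows from $(s_1/t)(1-s_1/t)^{k-1}s_1^{-k}=t^{-1}\lambda_1^{k-1}$.

Now restrict to $\sum n_i=n$, and divide by
$n\prob(Z_{t_n}=n\mid Z_{t_n}>0)\to t^{-1}e^{-1/t}$. The labels $c_i$ and the
positions $w_1,w_1+w_2,\dots$ of the $r-1$ boundaries get the limiting density
\[
e^{-(1/s_d-1/t)}\prod_{i<r}\lambda_{c_i}.
\]
This is the law of the points of $\pi_{1,t}$ above height $s_d$, each labelled
by its grid cell. It has total mass $1$. By Fatou's lemma the conditional laws
therefore converge to it, and $\prob(\mathcal G\mid Z_{t_n}=n)\to1$.

On $\mathcal G$, the point of $\Pi_n$ at the $i$th boundary has height within
$o(1)$ of $[s_{c_i},s_{c_i-1}]$. All other points have height at most $s_d$.
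Refining the grid and letting $s_d\to0$ finishes the proof.
\end{proof}

\subsection{Species numbers}
To go further we transfer estimates from the unconditioned process. Let
$\mathcal K$ be the event that the cut at depth $s$ is regular and has at least
two successful members, each with at least $\delta n$ extant species in its
clade. By the proof above, $\liminf\prob(\mathcal K\mid Z_{t_n}=n)$ is close to
$1$ if $s$ and then $\delta$ are small. By Proposition \ref{prop:llt}, a
successful clade has any prescribed size in $[\delta n,n]$ with probability
$O(1/n)$, while $\prob(Z_{t_n}=n)\asymp n^{-2}$. Revealing one clade after all
the others gives two rules, with constants depending on $s$ and $\delta$.
\begin{itemize}
\item[(T1)] If $E_n$ is determined by $\F_\rho$ and the set of successful
members of $I_\rho$, then
$\prob(E_n\cap\mathcal K\mid Z_{t_n}=n)\lesssim n\prob(E_n)$.
\item[(T2)] Suppose a property has probability $o(1)$ for a clade conditioned
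on success, uniformly over birth depths $s-o(1)$. Then, given $Z_{t_n}=n$, the
probability that $\mathcal K$ occurs and some successful clade of the cut has
the property tends to $0$.
\end{itemize}

\begin{cor}\label{cor:mrca}
In $\T_{t_n,n}$ we have $(\Pi_n,\Nmrca_n/n)\cd(\pi_{1,t},\Nmrca)$. Given
$\pi_{1,t}$, with highest point at height $s$, the variable $\Nmrca$ has the
Gamma distribution with shape $2$ and rate $1/(t-s)+1/s$.
\end{cor}
\begin{proof}
Take a grid of mesh $\Delta$. On the event that the smallest label is $j+1$,
with $j\ge1$, repeat the proof of Proposition \ref{prop:global} with $s_j$ as
the first cut, keeping the variable $x$ in (\ref{eq:cut}) with $k=1$. Given the
labelled points, $\kappa B|I_\rho|/n$ at this cut is asymptotically Gamma with
shape $2$ and rate $1/(t-s_j)+1/s_j$. It remains to show that $\Nmrca_n$ is
close to $\kappa B|I_\rho|$ when $\Delta$ is small.

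Let $v$ be the species in whose life the first divergence occurs, and let
$k=\lfloor b_v\rfloor$. Let $\rho(k)$ be the last grid time before $k$. With
conditional probability tending to $1$ this is the cut just used. Fix
$s_*,\eta>0$. Let $E_n$ be the event that the first divergence has depth more
than $s_*$, and that the population at that time differs from
$\kappa B|I_{\rho(k)}|$ by more than $\eta n$. By (T1), for a cut at depth less
than $s_*$, it is enough to show
\begin{equation}\label{eq:En}
\limsup_n\,n\prob(E_n)\lesssim\Delta^{1/2}/\eta .
\end{equation}

Off an event of probability $o(1/n)$, $v$ has lifetime at most $\delta_nn$, and
has two successful children born at depth more than $s_*/2$. Each such child is
successful with probability $O(1/n)$. We sum over candidates $v$, whose
expected number is $O(n)$, and over pairs of children. Fix a large $J$.
\begin{itemize}
\item Candidates with $k=0$ contribute $O(n^{-2})$. Those with
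$N_v\vee\ell_v>J$ contribute $\lesssim n^{-1}\Ex[N^2;N\vee\ell>J]$.
\item Suppose $N_v\vee\ell_v\le J$, and the clade of $v$ has more than
$\eta n/2$ births by time $b_v+J$. Then one child's clade is large, which has
probability $O(n^{-2})$ by Chebyshev's inequality, and a different child is
successful. These candidates contribute $O(n^{-2})$.
\item Otherwise a discrepancy of $\eta n/2$ remains, at some time in
$[b_v,b_v+J]$, after the clade of $v$ is deleted. This event is independent of
that clade. If $v$ is childless, which has probability $\prob(N=0)>0$, it
implies
\[
\mathcal B_k=\Big\{\sup_{k\le r\le k+J+1}\big|Z_r-\kappa B|I_{\rho(k)}|\big|
>\eta n/3\Big\}.
\]
So these candidates contribute
$\lesssim n^{-2}\sum_{k\le t_n}\Ex[\zeta_k;\mathcal B_k]$, where $\zeta_k$ is
the number of births in $[k,k+1)$. The constant does not depend on $J$.
\end{itemize}
Cover $[k,k+J+1]$ by intervals of small length $h$, and bound $Z$ on each by
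the numbers alive throughout it and at some time in it. Lemma \ref{lem:gen},
with $h\to0$, shows that $\sup_r|Z_r-\kappa BY_{k/\beta}|=o(n)$ off an event of
probability $o(1/n)$. The same holds for $|I_{\rho(k)}|-Y_{\rho(k)/\beta}$. Also
$\Ex(Y_{k/\beta}-Y_{\rho(k)/\beta})^2\lesssim\Delta n$. Hence
$n\prob(\mathcal B_k)\lesssim\Delta/\eta^2+o(1)$. Since
$\Ex\zeta_k^2\lesssim n$, Cauchy--Schwarz and $J\to\infty$ give (\ref{eq:En}).
\end{proof}

\begin{cor}\label{cor:anc}
In $\T_{t_n,n}$ we have $\Nanc_n/(n\log n)\cp\kappa/m$.
\end{cor}
\begin{proof}
Let $\Xi_x$ be the number of successful species when the present is time $x$.
Then $\Ex\Xi_x=\int q(x-r)\,U(dr)\sim(\kappa/\beta)\log x$. Conditioning on the
founder's life gives $\Ex\Xi_x^2\le(\mu*\Ex\Xi^2)(x)+C\log^2(x+2)$, so
$\Ex\Xi_x^2\lesssim x\log^2x$ for large $x$.

Put $\rho=x-x^{1-\delta}$. The successful species born by time $\rho$ have
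expected number $\lesssim\delta\log x$. The others lie in the clades of
$I_\rho$, and the expected number of members of $I_\rho$ born after
$\rho+x^{1-\delta}/2$ tends to $0$. So, given $\F_\rho$, their number has mean
$(1-\delta)(\kappa/\beta)|I_\rho|\log x$, up to an error that is $o(\log x)$ in
$L^1$. Its variance is $\lesssim|I_\rho|x^{1-\delta}\log^2x$. By Lemma
\ref{lem:gen}, $\Ex(|I_\rho|-\beta Z_x/m)^2=o(x)$. As $\delta$ is arbitrary,
the inequalities of Markov and Chebyshev give
\[
\prob\big(|\Xi_x/\log x-\kappa Z_x/m|>\eta x\big)=o(1/x)\qquad(\eta>0).
\]
Apply this to the successful clades of a cut, using (T2). The successful
species born before the cut have expected number $O(1)$, so by (T1) they
contribute $o(n\log n)$. Finally $\Nanc_n=\Xi_{t_n}-n$.
\end{proof}

\section{The time of origin}\label{sec:origin}
We must show that very recent and very ancient origins are negligible. The
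delicate case is a clade that has almost died out, leaving $n$ long-lived
survivors. We handle it by giving old species a weight greater than $1$.

\subsection{Weighting the old species}
Give each living species a weight. If its age is less than $s$, the weight is
either always $0$ or always $e^{-1/s}$. If its age is in $[s,T]$, the weight is
$\zeta\ge1$, and if it is older the weight is $1$. Here $T\le\infty$. Let
$\W_r$ be the product of the weights at time $r$, and let $A(r)=\Ex\W_r$.

\begin{lem}\label{lem:weight}
There are constants $K,\delta_0,s_0$ such that, if $s\ge s_0$ and
$(\zeta-1)\sup_{[s,T]}\eps\le\delta_0$, then
$1-A(r)\ge0.95\kappa(r+Ks)^{-1}\one_{\{r\ge s/2\}}$ for all $r\ge0$.
\end{lem}
\begin{proof}
Let $1-y_k$ be the expected product when $\zeta$ is replaced by $1$ in
generations $k$ and later. Then $y_0\ge\Phi y_0$, and $y_0\ge c/s$ on $[s/2,s)$
by (\ref{eq:yaglom}). So $y_0\ge\psi$, the barrier of Lemma
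\ref{lem:barrier}(ii) with $a=s$ and a suitable $K$. Take $\delta_0=\delta_K$.
If $y_k\ge\psi$, then for $r\ge s$,
\[
y_{k+1}(r)\ge\Phi\psi(r)-(\zeta-1)\Fb(r)\one_{\{r\le T\}}\ge\psi(r),
\]
while $y_{k+1}=y_0$ on $[0,s)$. Let $k\to\infty$, using monotone convergence.
\end{proof}

So Lemma \ref{lem:walk} applies to this $A$, with $a=18Ks$. When $\zeta=2$, an
old living ancestor on the distinguished line contributes the factor $2$
allowed in Lemma \ref{lem:walk}(ii). Write $L_2$ for the operator with this
factor.

\begin{lem}\label{lem:old}
If $G(k)<\infty$ for all large $k$, then
\[
\int_0^\infty\prob(Z_t=n,\text{ all extant species have age}\ge n)\,dt
=O(2^{-n}).
\]
\end{lem}
\begin{proof}
Fix $p\ge2$ such that $P(t):=\prob(p\le Z_t\le p^2)$ is integrable. Fix a large
$s$, and take $\zeta=2$, $T=\infty$ and weight $0$ for ages below $s$. Then
$y=1-A$ satisfies $c/(r+1)\le y(r)\le q(r)$. It suffices to show that
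$g(t)=\Ex[\W_t;Z_t\ge p]$ is integrable.

Call a species \emph{minimal} if its clade has at least $p$ extant members but
no child's clade does. If $Z_t\ge p$ there is a minimal species. So
$g\le\sum_jL_2^jf$, where $f(r)=\Ex[\W_r;\text{the founder is minimal}]$. By
Lemma \ref{lem:walk}(ii) we need $\int(r+1)f(r)\,dr<\infty$. Write $f=f_1+f_2$,
according as the founder has fewer than $p$, or at least $p$, successful
children.

\emph{Few successful children.} Here $f_1\le2^{p^2}f_3$, where
$f_3(r)=\prob(\text{the founder is minimal},\,Z_r\le p^2)$. At most one minimal
species has all the extant species in its clade. Hence $P\ge\sum_jL_0^jf_3$,
where $L_0$ is the operator $L$ with $A=1-q$ and with an extra factor requiring
the parent to be dead. By (\ref{eq:Ntail}),
\[
L_0^*1(x)\ge1-\Ex[N;\ell>x/2]-\sigma^2q(x/2)\ge1-C/x .
\]
The adjoint only moves $x$ upwards, so $\sum_j(L_0^*)^j1(x)\ge x/C$ for $x>C$.
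Since $P$ is integrable, so is $(r+1)f_3(r)$.

\emph{Many successful children.} Let $h(r)=\prob(1\le Z_r<p)$. Summing over
sets $S$ of $p$ children,
\[
f_2(r)\lesssim\Ex\sum_S\prod_{i\in S}h(r-\tau_i)\prod_{l\notin S}A(r-\tau_l)
\le\Ex\sum_i\varphi(r-\tau_i)\min\Big(1,\sum_{l\ne i}y(r-\tau_l)\Big),
\]
where $\varphi=y\,(h/y)^p$. For the second inequality, bound the product of the
ratios $h/y$ over $S$ by the sum of their $p$th powers. The remaining sum over
$S\ni i$ is the probability of exactly $p-1$ successes in independent trials.
Substituting $x=r-\tau_i$ gives
\[
\int(r+1)f_2\lesssim\int\varphi(x)\Big[\beta+(x+1)\big(\Ex[N;\ell>x/2]
+\sigma^2q(x/2)\big)\Big]dx\lesssim\int\varphi .
\]
So it remains to prove that $\int_1^\infty(xh(x))^p\,dx/x<\infty$.

Let $h_-(x)=\inf_{[x-1,x]}h$. By Lemma \ref{lem:gen} and (a), for large $x$ the
following has probability at least $c/x$: we have $|I_x|\le Cx$, at least $cx$
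members of $I_x$ are born by time $x+1$, and no species born by time $x$ lives
longer than $x/2$. Take the present to be time $2x$. Given this event, there is
probability at least $c(xh_-(x))^p$ that exactly $p$ members of $I_x$ are
successful, each with fewer than $p$ extant species in its clade. Thus
$(xh_-(x))^p/x\lesssim P(2x)$, which is integrable.

Since $xh(x)$ is bounded, $(xh)^p\lesssim(xh_-)^p+x(h-h_-)$. Now
$\int_1^\infty(h-h_-)$ is at most the expected number of jumps of
$\one_{\{1\le Z_t<p\}}$. Each upward jump requires a death that leaves fewer
than $p$ species. Apply Lemma \ref{lem:walk}(ii) with $A(r)=\Ex e^{-Z_r}$,
which is allowed by Lemma \ref{lem:damp}. The expected number of such deaths is
at most
\[
e^p\,\Ex\sum_v\exp(-Z_{b_v+\ell_v})\le e^p\,\Ex\sum_j(L^*)^j1(\ell)
\lesssim\Ex(\ell+a)<\infty.\qedhere
\]
\end{proof}

\subsection{The limit under the flat prior}
\begin{prop}\label{prop:origin}
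Suppose $G(n)<\infty$ for all large $n$. Then $G(n)\sim\kappa/n$, and statement
(c) holds. Moreover, in $\T_n$ we have $\Nanc_n/(n\log n)\cp\kappa/m$, and
$n^{-1}(B\Tor_n,B\Tmrca_n,\Nmrca_n)$ converges in distribution to the law with
density
\[
(t-s)^{-2}s^{-4}\,r\exp\Big(-\frac1s-\frac{tr}{s(t-s)}\Big),
\qquad0<s<t,\ r>0 .
\]
\end{prop}
\begin{proof}
Let $\mathcal O=[0,\delta n]\cup[n/\delta,\infty)$. We show that
\begin{equation}\label{eq:tight}
\lim_{\delta\to0}\limsup_n\ n\int_{\mathcal O}\prob(Z_t=n)\,dt=0 .
\end{equation}
Let $X_t$ count the extant species of age less than $R=n$. The case $X_t=0$ is
covered by Lemma \ref{lem:old}.

For the case $1\le X_t<n/2$, use the weights with $s=n$, $\zeta=2$, $T=\infty$
and weight $e^{-1/n}$ for the young. On this event
$X_t\W_t\ge e^{-1}2^{n/2}$. Also
$\Ex X_t\W_t\le\sum_jL_2^j(\Fb\one_{[0,n)})(t)$, which has integral $O(n)$ by
Lemma \ref{lem:walk}(ii). So this case contributes $O(n2^{-n/2})$.

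For the remaining case, (\ref{eq:inv}) gives
$\prob(Z_t=n,X_t\ge n/2)\lesssim n^{-2}\int_{-\pi}^\pi H(t)\,du$. After
integration over $t$, the range $|u|\ge v/n$ contributes
$\lesssim(1/v+o(1))/n$, by (\ref{eq:high}). For the other $u$ we use
$H(t)\lesssim n\,\Ex X_te^{-Z_t/2n}$. The last expectation is the function $D$
of Section \ref{sec:llt} with $z=e^{-1/2n}$, for which $a\asymp n$. It is
bounded, and by Lemma \ref{lem:walk}(i) its integral over $\mathcal O$ is
$\lesssim n(\delta^{1/2}+o(1))$. So these $u$ contribute
$\lesssim v(\delta^{1/2}+o(1))/n$. Taking $v=\delta^{-1/4}$ proves
(\ref{eq:tight}).

By (\ref{eq:tight}) and Proposition \ref{prop:llt}, $G(n)\sim\kappa/n$, and the
density of $B\Tor_n/n$ converges locally uniformly to $t^{-2}e^{-1/t}$. The
other assertions follow by mixing Proposition \ref{prop:global} and Corollaries
\ref{cor:mrca} and \ref{cor:anc} over the time of origin. Here we use that the
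highest point of $\pi_{1,t}$ has density $s^{-2}e^{1/t-1/s}$ on $(0,t)$.
\end{proof}

\subsection{When the model is defined}
\begin{prop}\label{prop:exist}
(i) If $\Ex\ell^2<\infty$, then $G(n)<\infty$ for all $n\ge1$.

(ii) For a Bellman--Harris process satisfying (a), and each $n\ge1$, we have
$G(n)<\infty$ if and only if $\int_1^\infty\eps(t)^n\,dt/t<\infty$.
\end{prop}
\begin{proof}
(i) We have $\prob(Z_t=n)\le e^n\Ex Z_te^{-Z_t}\le e^n\sum_jL^j\Fb(t)$, with
$A(r)=\Ex e^{-Z_r}$. Apply Lemma \ref{lem:walk}(ii).

(ii) Suppose the integral is finite. The argument for (i), with $\Fb$ truncated,
disposes of the event that some extant species has age below a fixed large
constant. So let the youngest have age in $[s,2s)$, where $s=2^j$ is large. Let
$t\in[T/2,T)$, where $T=2^{d+1}s$ and $d\ge0$. Put $\eps_*=\sup_{[s,T]}\eps$,
which we may assume positive. Use the weights with $\zeta=\delta_0/\eps_*$ and
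weight $0$ for the young.

The ancestors of a living species are dead. So the expectation of $\W_t$ times
the number of extant species with age in $[s,2s)$ is at most $\sum_iL^if(t)$,
with $f=\zeta\Fb\one_{[s,2s)}$. Here $\|f\|\lesssim\zeta\eps_*$ and
$\omega(T)\le T^{-1/2}\Ex\ell^{3/2}$. On our event $\W_t=\zeta^n$. By Lemma
\ref{lem:walk}(i), its contribution to $G(n)$ is
\[
\lesssim\zeta^{1-n}\eps_*2^{-d/2}\lesssim2^{-d/2}\eps_*^n
\lesssim2^{-d/2}\int_{s/2}^T\eps(r)^n\,\frac{dr}r ,
\]
because $\eps\ge\eps(r)/4$ on $[r/2,r]$. This is summable over $j$ and $d$.

Conversely, let $\mathcal L$ be the total number of childless species. Condition
on everything except their lifetimes. Require $n$ of them to live longer than
$t$, and all other species to die by time $t/2$. This gives
\[
\prob(Z_t=n)\ge\Fb(t)^n\,\Ex\Big[\binom{\mathcal L}n;Z_{t/2}=0\Big].
\]
The equation for the generating function of $\mathcal L$ gives
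$1-\Ex x^{\mathcal L}\sim(2\prob(N=0)(1-x)/\sigma^2)^{1/2}$ as $x\uparrow1$. So
$\prob(\mathcal L>k)\sim Ck^{-1/2}$, by Karamata's Tauberian theorem. As
$q(t/2)=O(1/t)$, we have $\prob(\mathcal L\ge ct^2,Z_{t/2}=0)\ge1/t$ for small
$c$ and large $t$. Hence $\prob(Z_t=n)\ge c_n\eps(t)^n/t$ for large $t$.
\end{proof}

\section{Long-lived species}
We now drop assumption (a). If it fails, a long-lived species can create an old
lineage with very few extant descendants. The limit trees have no such lineage.

\begin{prop}\label{prop:nec}
If $\limsup_{t\to\infty}\eps(t)>0$, then neither (b) nor (c) holds.
\end{prop}
\begin{proof}
Let $s\to\infty$ along a sequence with $\Fb(s)\ge c_0/s^2$. Using extra
randomness if necessary, choose an event $E\subset\{\ell>s\}$ of probability
$c_0/s^2$. Call a species \emph{marked} if its life is in $E$ and it is born by
time $s/4$. Let the present be $t\in[s/2,s]$, so that marked species are
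extant. Fix $\delta\in(0,1/2)$. Let $V$ be the number of marked species, and
$V'$ the number of those whose clade has at most $\delta s$ extant members. We
claim that for large $s$, uniformly in $t$,
\begin{equation}\label{eq:dust}
\prob(V'\ge1,\ s\le Z_t\le2s)\ge c/s,
\end{equation}
with $c$ not depending on $\delta$.

Apply the orthogonal decomposition used in (\ref{eq:orth}) to $V$, with
$\gamma=0$. On $[0,s/4]$ the mean function is $O(1/s)$, so each species
contributes variance $O(s^{-2})$. Hence $\Ex V^2\lesssim1/s$. By
Cauchy--Schwarz it suffices to show $\Ex[V';s\le Z_t\le2s]\ge c/s$.

We have $\Ex[N;E]\le(\Ex[N^2;\ell>s]\,\prob(E))^{1/2}=o(1/s)$, so
$\Ex[N\mid E]=o(s)$. Since $\Ex Z_r$ is bounded, the clade of a marked species
has at most $\delta s$ extant members with probability tending to $1$. Let
$Z_t^{-v}$ count the extant species outside the clade of $v$. For large $s$,
\begin{align*}
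\Ex[V';s\le Z_t\le2s]
&\ge\tfrac12\prob(E)\,\Ex\,\#\{v:b_v\le s/4,\ s\le Z_t^{-v}\le3s/2\}\\
&\ge\tfrac12\prob(E)\Big(\Ex\big[\#\{v:b_v\le s/4\};\ 5s/4\le Z_t\le3s/2\big]
-O(1)\Big).
\end{align*}
The $O(1)$ accounts, by Markov's inequality, for those $v$ whose clade has more
than $s/4$ extant members.

By (\ref{eq:yaglom}), the event $\{5s/4\le Z_t\le3s/2\}$ has probability at
least $c/s$. Let $k\in[s/8,s/4]$ be an integer. Since $Y$ is a martingale,
\[
\prob(Y_{k/\beta}\le\eta s,\ Y_{t/\beta}\ge cs)
\le\Ex[Y_{k/\beta};Y_{k/\beta}\le\eta s]/(cs),
\]
and the numerator is small when $\eta$ is small. So by Lemma \ref{lem:gen},
with probability at least $c/s$ that event occurs and there are at least $cs$
births in $(k-1,k]$. Summing over $k$, the last expectation in the previous
bound is at least $cs$. This proves (\ref{eq:dust}).

Suppose $V'\ge1$ and $Z_t=n\in[s,2s]$. Then a block of at most $\delta n$
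consecutive extant species diverges from all the others at least $s/4$ before
the present. So $\Pi_n$ has a point of height at least $B/8$ whose first
coordinate is within $2\delta$ of $0$, of $1$, or of that of another such
point. For $\pi_{1,t'}$ this has probability $O(\delta)$, uniformly in $t'$.

Under (b) it follows that $\prob(V'\ge1\mid Z_t=n)\le C\delta+o(1)$, uniformly
in our ranges of $t$ and $n$. Under (c), $\prob(s/2\le\Tor_n\le s)$ is bounded
below, so
\[
\int_{s/2}^s\prob(V'\ge1,Z_t=n)\,dt\le(C\delta+o(1))\int_{s/2}^s\prob(Z_t=n)\,dt .
\]
This inequality therefore holds in either case. Sum it over $n\in[s,2s]$ and
use $\prob(Z_t\ge s)\lesssim1/s$. For small $\delta$ the result contradicts
(\ref{eq:dust}).
\end{proof}

\section{Final remarks}
{\bf 1.} If $\Ex N^2<\infty$ and $\Ex\ell^2<\infty$, then $m$ and $\beta$ are
finite and (a) holds. So for a critical aperiodic process, two second moments
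are enough for the model to be defined and for all the limits above to hold.

{\bf 2.} For Bellman--Harris processes satisfying (H1)--(H3), Theorem
\ref{thm:main} and Proposition \ref{prop:exist} give an explicit answer. The
tree $\T_n$ is defined for large $n$ and has the limit (c) if and only if
\[
\int_1^\infty\big(t^2\prob(\ell>t)\big)^p\,\frac{dt}t<\infty
\quad\text{for some }p\in[1,\infty).
\]
(This condition implies (a), since $\eps\ge\eps(t)/4$ on $[t/2,t]$.) If
$\prob(\ell>t)\sim t^{-2}$, then (b) fails although the offspring variance is
finite. If $\prob(\ell>t)\sim t^{-2}/\log\log t$, then (b) holds but $\T_n$ is
not defined for any $n$. We have no explicit necessary and sufficient condition
for $G(n)<\infty$ for general lives.

{\bf 3.} When daughters arise singly at rate $1$ and $m=1$, we have
$\sigma^2=\Ex\ell^2=2\beta$, so $\kappa=1$. The estimate $G(n)\sim\kappa/n$ then
agrees with the exact value $1/n$ found by Britton and Neal \cite{BN}.

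{\bf 4.} Proposition \ref{prop:llt} concerns $n$ of order $t$, whereas the
theorems of \cite{NV,Top} also cover $n=o(t)$. That range cannot be included
under (a) alone. In the Bellman--Harris case, the proof of Proposition
\ref{prop:exist} gives $\prob(Z_t=1)\ge c\,t\,\prob(\ell>t)$, which can be much
larger than $t^{-2}$.

{\bf 5.} We have not identified the limit when (a) fails, and we have not
treated infinite variance or infinite means. Nor do we discuss the local limits
of \cite{AP}, which concern times of order $1$ and so depend on the details of
a life.

\end{document}
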